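\documentclass{amsart}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\nxt}{\operatorname{next}}
\newcommand{\adv}{\operatorname{adv}}
\newcommand{\Peel}{\textsc{Peel}}
\newcommand{\Chain}{\textsc{Chain}}
\newcommand{\Refute}{\textsc{Refute}}

\begin{document}

\title{Optimal Binary Search with Monotone Costs in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An adversary hides a target at a vertex of a tree, and each query reveals the direction in which the target lies. The cost of a query depends on both the query and the target, and does not decrease as the query moves away from the target. The goal is to minimize the worst-case total cost. For costs that are bounded-degree polynomials of the distance, Leng and Kempe gave an exact algorithm on the line and a PTAS on trees, and they asked whether the problem on trees is NP-hard. For general monotone costs, the best known result is a 2-approximation due to Szyfelbein.

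We show that an \emph{optimal} strategy can be computed in strongly polynomial time, for every tree and every monotone cost function. The starting point is a min-max theorem, which characterizes the optimal cost by recursive splittings of the tree along edges. The algorithm looks for such a splitting by repeatedly discarding a fraction of a quasi-polynomial family of outlines, which it stores implicitly. The min-max theorem also improves the guarantee of standard Binary Search for symmetric costs on the line from $4$ to $8/3$.
\end{abstract}

\maketitle

\section{Introduction}

A seller who looks for the right price, or a sender who probes for the available bandwidth, learns from each attempt only whether it was too high or too low. Binary Search minimizes the number of attempts. But a wild guess usually does more harm than a near miss, so the number of attempts is often the wrong objective. Leng and Kempe \cite{LK} proposed to charge each query according to its distance from the unknown target.

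Finding an optimal strategy then becomes difficult, because the past cannot be forgotten. Earlier queries have charged different amounts to the different remaining candidates, and the best next query depends on all of these amounts. Exponentially many patterns of charges can occur, even on the line. When the cost is a polynomial of bounded degree, a few coefficients describe the pattern, and dynamic programming applies. Leng and Kempe give evidence that this approach stops at polynomials. We show that the problem is nevertheless tractable, and that monotonicity is the only property needed.

\subsection{The Basic Setup}
The input is a tree $T=(V,E)$ on $n$ vertices and a table of costs $f(q,t)\ge 0$ for $q,t\in V$, with $f(t,t)=0$. If the target is $t$, a query to $q$ costs $f(q,t)$. It reveals either that $q=t$, which ends the search, or the component of $T\setminus\{q\}$ containing $t$. Costs are not observed during the search. We write $\OPT$ for the minimum, over deterministic strategies, of the maximum total cost over all targets.

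We assume throughout that $f$ is \emph{monotone}:
\[
  f(q',t)\le f(q,t)\qquad\text{whenever $q'$ lies on the path from $q$ to $t$.}
\]
No relation between the costs of different targets is required. Every non-decreasing function of the distance is monotone, also when edges have lengths and each target has its own function. On the line, so are costs that penalize overshooting and undershooting differently. One example is the pricing and congestion cost of \cite{KKPS,KL}, which is $t-q$ for $q\le t$ and $t$ for $q>t$.

\subsection{Results for Lines and Trees}
Our main result, proved in Section~\ref{s:exact}, solves the problem exactly.

\begin{theorem}\label{t:main}
There is a deterministic, strongly polynomial algorithm which, given a tree and a monotone cost function, finds a search strategy of minimum worst-case cost.
\end{theorem}

Leng and Kempe asked which cost functions admit an exact polynomial-time algorithm on the line, what can be guaranteed on trees for arbitrary monotone costs, and whether exact optimization on trees is NP-hard. Theorem~\ref{t:main} answers all three questions for monotone costs, the last one in the negative unless $\mathrm{P}=\mathrm{NP}$. We derive it from a decision algorithm that allows each target its own budget.\footnote{Budgets also absorb a positive cost $f(t,t)$ for the final query, as allowed in \cite{Szy}.}

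\begin{theorem}\label{t:budget}
Given a tree, a monotone cost function, and budgets $b\colon V\to\mathbb R$, one can decide with $O(n^{10})$ operations whether some strategy finds every target $t$ at total cost at most $b(t)$.
\end{theorem}

The hidden constant is enormous, and we do not claim that the algorithm is practical. It thus remains useful to know how well simple strategies do. The min-max theorem behind our algorithm (Theorem~\ref{t:minmax}) gives the following bound, proved in Section~\ref{s:binary}.

\begin{theorem}\label{t:binary}
On the line, if $f(q,t)=h(|q-t|)$ for a non-decreasing function $h$, then standard Binary Search is an $8/3$-approximation.
\end{theorem}

\subsection{Related Work}
The closest work is that of Leng and Kempe \cite{LK} and of Szyfelbein \cite{Szy}. For degree-$p$ polynomials of the distance, \cite{LK} gives an exact algorithm on the line with running time $n^{O(p^2)}$, extending dynamic programs of Karp et al.~\cite{KKPS}. On trees, it gives a $(1+\epsilon)$-approximation in time $n^{O(p^2/\epsilon)}$, using the $k$-cut trees of Berendsohn and Kozma \cite{BK}. It also shows that the ratio of Binary Search in the setting of Theorem~\ref{t:binary} lies between $2$ and $4$. Szyfelbein studies the same class of monotone costs as we do. By rounding a linear program, he obtains a 2-approximation on trees for both the worst-case and the average-case objective.

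With unit costs, the problem is equivalent to computing the vertex ranking number, or tree-depth, of a tree, which takes linear time \cite{OP,Sch}. Without monotonicity it is NP-hard on trees, even if the cost depends only on the query \cite{CKLPV}.

Several of our tools have precedents. For unit costs, the min-max theorem corresponds to the result of Dvo\v{r}\'ak, Giannopoulou and Thilikos \cite{DGT} that acyclic obstructions for tree-depth arise by joining two smaller obstructions with an edge. Discarding a fixed fraction of the surviving hypotheses after each failure is the principle of the halving algorithm in learning theory \cite{Ang,Lit}. Chen, Li and Yannakakis \cite{CLY} use a counting argument in the same spirit to find fixed points of contractions with few queries. The passage from decision to optimization is Megiddo's parametric search \cite{Meg}.

\section{Preliminaries}

An \emph{arc} $a=(u,v)$ is an orientation of an edge of $T$. It \emph{leaves} its \emph{tail} $u$ and \emph{enters} its \emph{head} $v$, and $\bar a=(v,u)$ is its reverse. Its \emph{side} $V_a$ is the component of $T\setminus\{u\}$ containing $v$, so $V_a$ and $V_{\bar a}$ partition $V$. We write $a\preceq a'$ if $V_a\subseteq V_{a'}$. Any two sides are nested, are disjoint, or have union $V$.

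An arc $c$ \emph{covers} an edge $e$ if $e$ has an endpoint in $V_c$. Given a vertex $u$ and an edge $e$, exactly one arc $c$ leaving $u$ covers $e$, and exactly one orientation $a$ of $e$ has $u\notin V_a$. We call $a$ the orientation \emph{away from} $u$. It satisfies $a\preceq c$.

\subsection{The Query Model with Budgets}
A query to a vertex that has been ruled out reveals nothing, so we only consider strategies that make no such queries. A \emph{state} $I=(S,b)$ consists of a connected set $S\subseteq V$ of candidates and remaining budgets $b\colon S\to\mathbb R$. We write $|I|=|S|$. The edges and arcs \emph{of $I$} are those with both endpoints in $S$. The state is \emph{solvable} if some strategy on $S$ finds each $t\in S$ at cost at most $b(t)$. The empty state is solvable. For any arc $a$ with tail $u$, let
\[
  I[a]=\bigl(S\cap V_a,\; b-f(u,\cdot)\bigr).
\]
A non-empty state $I$ is solvable if and only if
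\begin{equation}\label{e:rec}
  \text{for some $u\in S$, we have $b(u)\ge0$ and $I[a]$ is solvable for all arcs $a$ of $I$ leaving $u$.}
\end{equation}
We write $(S,b)\preceq(S',b')$ if $S\subseteq S'$ and $b\ge b'$ on $S$. The next lemma will often be used without mention.

\begin{lemma}\label{l:mono}
Let $I\preceq I'$. If $a\preceq a'$, then $I[a]\preceq I'[a']$. If $I'$ is solvable, then so is $I$.
\end{lemma}

\begin{proof}
Let $u$ be the tail of $a$. Every path into $V_a$ from outside passes through $u$, so
\begin{equation}\label{e:far}
  f(s,t)\ge f(u,t)\qquad\text{for all } s\notin V_a,\ t\in V_a.
\end{equation}
The tail of $a'$ lies outside $V_a$, which gives the first claim. For the second, assume that $I$ is non-empty, use induction on $|I'|$, and let $u$ satisfy \eqref{e:rec} for $I'$. If $u$ is a vertex of $I$, then it satisfies \eqref{e:rec} for $I$, because $I[a]\preceq I'[a]$. Otherwise, $I\preceq I'[a]$ for some arc $a$ of $I'$ leaving $u$.
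\end{proof}

\subsection{The Adversary's View: Splitting Trees}
An edge of $I$ is \emph{critical} if $I[a]$ is unsolvable for both of its orientations $a$.

\begin{lemma}\label{l:dual}
A state is unsolvable if and only if it has a negative budget or a critical edge.
\end{lemma}

\begin{proof}
A negative budget cannot be met. Suppose that $e$ is critical, and consider any first query $u$. Let $c$ be the arc leaving $u$ that covers $e$, and let $a$ be the orientation of $e$ away from $u$. Then $I[a]\preceq I[c]$, so $I[c]$ is unsolvable and $u$ fails.

Conversely, let $I$ be unsolvable with non-negative budgets. By \eqref{e:rec}, every vertex of $I$ is the tail of an arc $a$ of $I$ with $I[a]$ unsolvable. These $|I|$ arcs lie on only $|I|-1$ edges, so two of them are the orientations of one edge.
\end{proof}

\begin{definition}[Splitting Tree]
A \emph{splitting tree} for a connected set $S$ is either a single leaf labeled by a vertex of $S$, or a root labeled by an edge within $S$, with orientations $a,\bar a$, whose two subtrees are splitting trees for $S\cap V_a$ and $S\cap V_{\bar a}$. The \emph{charge} of a leaf labeled $t$ is the sum of $f(u,t)$ over the edges labeling its ancestors, where $u$ is the endpoint farther from $t$.
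\end{definition}

\begin{theorem}\label{t:minmax}
$\OPT$ equals the maximum, over all splitting trees for $V$, of the minimum charge of a leaf.
\end{theorem}

\begin{proof}
By Lemma~\ref{l:dual} and induction, $(S,b)$ is unsolvable exactly if $S$ has a splitting tree in which each leaf $t$ has charge greater than $b(t)$. Apply this to $S=V$ and constant budgets.
\end{proof}

\section{A Better Guarantee for Standard Binary Search}\label{s:binary}

In this section, we prove Theorem~\ref{t:binary}. Let $V=\{1,\dots,n\}$, $n_i=\lfloor n/2^i\rfloor$ and $h_i=h(n_i)$, where $h(0)=0$. Leng and Kempe \cite[Section 3]{LK} show that Binary Search costs at most $\sum_{i\ge1}h_i$, and they prove the first two of the following four bounds:
\begin{equation}\label{e:four}
  \OPT\ge h_1,\qquad \OPT\ge h_2+h_3,\qquad \OPT\ge\sum_{i\ge3}h_i,\qquad \OPT\ge h_2+\sum_{i\ge5}h_i .
\end{equation}
Adding them with weights $1,\frac23,\frac23,\frac13$ and using $h_3\ge h_4$ gives $\frac83\OPT\ge\sum_{i\ge1}h_i$, as required.

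For the third bound, we build a splitting tree. In an interval of $n_{i-1}\ge2$ vertices, choose two adjacent disjoint intervals of $n_i$ vertices each, split at the edge between them, and recurse. A leaf $t$ corresponds to intervals $A_0\supset\dots\supset A_\ell=\{t\}$, with $\ell=\lfloor\log_2n\rfloor$. Its charge is $\sum_{i=1}^\ell h(|u_i-t|)$, where $u_i$ is the vertex adjacent to $A_i$ in its sibling interval. Suppose that $i<i'\le j$ and that $u_i,u_{i'}$ are on the same side of $t$. Then the sibling of $A_{i'}$ lies between $u_i$ and $t$, so $|u_i-t|>n_j$. Hence all but at most two of $u_1,\dots,u_j$ are at distance more than $n_j$ from $t$. For each $3\le j\le\ell$, the $(j-2)$-th largest term of the charge is therefore at least $h_j$, and Theorem~\ref{t:minmax} gives the bound.

The fourth bound is trivial if $n_2=0$. Otherwise, by symmetry, let the first query of an optimal strategy be greater than $n_1$. It costs at least $h_2$ for every target in $\{1,\dots,n_2\}$. By Lemma~\ref{l:mono}, this interval is solvable with budget $\OPT-h_2$. Applying the third bound to it completes the proof.

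\section{An Exact Algorithm for Trees}\label{s:exact}

Lemma~\ref{l:dual} suggests locating a good first query, or a critical edge, by a binary search whose probes are recursive calls. This loses a factor of $\log n$ each time the size is halved, which is too much. We will instead reduce the size by a factor $k=(\log n)^{\Omega(1)}$ at once, and lose only a fixed power of $k$. There are two obstacles.

\begin{enumerate}
\item There are too many splitting trees. We keep only an outline with fewer than $k$ splits, called a \emph{plan}. There are $n^{O(k)}$ plans. Each round of the algorithm either proves unsolvability or discards a $1/k$ fraction of the plans, so polylogarithmically many rounds suffice.
\item There are still too many plans to list. We make sure that the algorithm compares plans with only polylogarithmically many vertices and times, so that they fall into few classes. The difficulty is that a round may pass through $\Omega(n)$ consecutive queries. We show that only the last $2k$ queries of such a run matter to a plan.
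\end{enumerate}

Let the input state be $I^*=(V,b)$. In a recursive call, $T$ is replaced by the subtree on the state's candidates. If $n$ is below a constant $n_0$, fixed later, we use \eqref{e:rec} directly. Otherwise, let
\[
  k=\lfloor(\log_2n)^{3/4}\rfloor,\qquad w=\lceil n/k\rceil .
\]
States with at most $2w<n$ vertices are decided recursively. A \emph{sweep of width $s$} is a batch of recursive calls on pairwise disjoint sets of at most $s$ vertices each.

\subsection{Plans}
Choose a non-empty set $P$ of at most $k$ vertices such that all components of $T\setminus P$ have at most $w$ vertices. To do so, root $T$, and repeatedly select a deepest vertex whose remaining subtree has more than $w$ vertices and delete that subtree. The \emph{blocks} are the components of $T\setminus P$ and the singletons $\{p\}$ for $p\in P$.

A state $(S,b)$ is \emph{locally unsolvable} if $(S\cap B,b)$ is unsolvable for some block $B$. This property implies unsolvability, passes from $I$ to every $I'\succeq I$, and can be tested by one sweep of width $w$.

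A plan records only those splits that have vertices of $P$ on both sides, together with the depths at which they occur.

\begin{definition}[Plan]
A \emph{plan} is an ordered full binary tree with at most $k$ leaves. Each leaf $x$ is labeled by a vertex of $P$ and has $\tau(x)=\infty$. Each internal node $x$ is labeled by a \emph{time} $\tau(x)\in\{0,\dots,n-1\}$ and an arc $a=a(x)$. Its first child is denoted by $x_a$ and its second by $x_{\bar a}$. We write $e(x)$ for the edge underlying $a(x)$, and $P(x)$ for the set of leaf labels in the subtree of $x$.
\end{definition}

\begin{definition}[Fitting]
By induction on $|I|$, a state $I$ \emph{fits} a node $x$ \emph{at time} $\theta$ if one of the following holds.
\begin{enumerate}
\item[(F0)] $I$ is locally unsolvable.
\item[(F1)] $\theta<\tau(x)$, and $I$ has an arc $a$ such that $P(x)\subseteq V_a$, the state $I[\bar a]$ is locally unsolvable, and $I[a]$ fits $x$ at time $\theta+1$.
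\item[(F2)] $\theta=\tau(x)$, $e(x)$ is an edge of $I$, and $I[a]$ fits $x_a$ at time $\theta+1$ for both orientations $a$ of $e(x)$.
\end{enumerate}
If $x$ is a leaf labeled $p$, then the time is irrelevant, and we say that $I$ \emph{fits $p$}.
\end{definition}

By induction and Lemmas~\ref{l:mono} and~\ref{l:dual}, if $I$ fits $x$ at time $\theta$, then $I$ is unsolvable, and every $I'\succeq I$ fits $x$ at time $\theta$.

\begin{lemma}\label{l:exists}
If $I^*$ is unsolvable, then it fits the root of some plan at time $0$.
\end{lemma}

\begin{proof}
Let $I=(S,b)$ be unsolvable, with $S\cap P\ne\emptyset$ and $\theta+|S|\le n$. We show by induction on $|S|$ that $I$ fits, at time $\theta$, the root $x$ of a plan with $\tau(x)\ge\theta$ whose leaves have distinct labels in $S\cap P$.

If $I$ is locally unsolvable, a single leaf will do. Otherwise, $I$ has no negative budget, so it has a critical edge. If both of its sides meet $S\cap P$, take their plans for time $\theta+1$ and join them under a root with this edge and time $\theta$. Then (F2) holds. If not, orient the edge so that $S\cap P\subseteq V_a$. The set $S\cap V_{\bar a}$ lies in one block, so $I[\bar a]$ is locally unsolvable. The plan for $I[a]$ and time $\theta+1$ then satisfies (F1).
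\end{proof}

We next describe how to follow a plan when a query is made. For a vertex $u$, let $\nxt(x,\theta,u)=x$ if $\tau(x)\ne\theta$. If $\tau(x)=\theta$, let $\nxt(x,\theta,u)=x_a$, where $a$ is the orientation of $e(x)$ away from $u$.

An edge $e$ of $I$ is a \emph{witness} for $(x,\theta)$ in either of two cases:
\begin{itemize}
\item $\theta<\tau(x)$, and $I[a]$ fits $x$ at time $\theta+1$ for both orientations $a$ of $e$;
\item (F2) holds and $e=e(x)$.
\end{itemize}
Witnesses are critical. The edge in (F1) is a witness, because a locally unsolvable state fits every node.

\begin{lemma}\label{l:step}
If an arc $c$ with tail $u$ covers a witness of $I$ for $(x,\theta)$, then $I[c]$ fits $\nxt(x,\theta,u)$ at time $\theta+1$.
\end{lemma}

\begin{proof}
Let $a$ be the orientation of the witness away from $u$. Then $I[a]$ fits this node at time $\theta+1$, and $I[a]\preceq I[c]$.
\end{proof}

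\subsection{Forced Queries}
An arc $c$ of $I=(S,b)$ with tail $u$ is \emph{forced} if $b(u)\ge0$, the state $I[\bar c]$ is unsolvable, and $I[a]$ is solvable for every arc $a\neq c$ of $I$ leaving $u$. In this case, $I$ is solvable if and only if $I[c]$ is, by \eqref{e:rec} and Lemma~\ref{l:dual}.

\begin{lemma}\label{l:forced}
Let $c$ be forced in $I$, with tail $u$, and let $J\preceq I$ be unsolvable.
\begin{enumerate}[(i)]
\item $J[c]$ is unsolvable. If $u$ is not a vertex of $J$, then all vertices of $J$ lie in $V_c$.
\item The arc $c$ covers every critical edge of $J$.
\item If $J$ is locally unsolvable, then so is $J[c]$. If $J$ fits $x$ at time $\theta$, then $J[c]$ fits $\nxt(x,\theta,u)$ at time $\theta+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $u$ is a vertex of $J$ and $J[c]$ were solvable, then $u$ would satisfy \eqref{e:rec} for $J$. If $u$ is not a vertex of $J$, then $J\preceq I[a]$ for some arc $a$ of $I$ leaving $u$. As $J$ is unsolvable, $a=c$, and so $J\preceq J[c]$.

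(ii) Let $a$ be the orientation of a critical edge away from $u$, and let $c'$ be the arc leaving $u$ that covers this edge. Then $J[a]\preceq I[c']$, so $I[c']$ is unsolvable and $c'=c$.

(iii) For the first claim, apply (i) to the restriction of $J$ to a block. This also proves the second claim in case (F0). In the other cases, $J$ has a witness, and we apply (ii) and Lemma~\ref{l:step}.
\end{proof}

The procedure $\Peel(I)$ repeats the following steps.
\begin{enumerate}
\item If a budget is negative, answer ``unsolvable.'' If $|I|\le2w$, decide $I$ recursively and return the answer.
\item Among the arcs $a$ of $I$ for which $|I[a]|\le w$ and $I[a]$ is unsolvable, find one that minimizes $|I[a]|$. If there is none, return the current state. Otherwise, replace $I$ by $I[\bar a]$.
\end{enumerate}
By minimality, $\bar a$ is forced, so all answers are correct for the original state. A returned state $I$ is \emph{reduced}, meaning that $|I[a]|>w$ for every arc $a$ of $I$ with $I[a]$ unsolvable.

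To implement Step 2, fix $s\le w$. Among the arcs with $|I[a]|\le s$, the $\preceq$-maximal ones have disjoint sides, because $|I|>2w$. By Lemma~\ref{l:mono}, one sweep of width $s$ thus finds an unsolvable $I[a]$ of size at most $s$, if there is one. We search for the least such $s$ by doubling and then bisection. A step that removes $d$ vertices takes $O(\log n)$ sweeps of width at most $\min(2d,w)$, and an unsuccessful search takes $O(\log n)$ sweeps of width at most $w$.

\subsection{Plans with a Single Leaf}
A plan does not specify the arc in (F1), but we can compute one that is just as good. For $p\in P$, consider the arcs $a$ of $I$ for which $p\in V_a$ and $I[\bar a]$ is locally unsolvable. If there are any, let $a_p$ be one that minimizes $|I[\bar a]|$. Two sides that both avoid $p$ are nested or disjoint. Hence, bisection on the size as above finds $a_p$ with $O(\log n)$ sweeps of width $w$.

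\begin{lemma}\label{l:ap}
If $I$ fits $x$ at time $\theta$ by \textup{(F1)} and $p\in P(x)$, then $a_p$ exists, and its edge is a witness for $(x,\theta)$.
\end{lemma}

\begin{proof}
The arc $a$ from (F1) is a candidate, so $a_p$ exists. As $I[\bar a_p]$ is locally unsolvable, we only need to show that $I[a_p]$ fits $x$ at time $\theta+1$. If $V_{\bar a}$ and $V_{\bar a_p}$ are nested, then minimality gives $a\preceq a_p$, so $I[a]\preceq I[a_p]$. If they are disjoint, then $\bar a\preceq a_p$, so $I[a_p]$ is locally unsolvable.
\end{proof}

The procedure $\Chain(I,p)$ repeats the following steps.
\begin{enumerate}
\item Run $\Peel(I)$. If it answers ``unsolvable,'' give the same answer. If it answers ``solvable,'' give up. Otherwise, let $I$ be the returned state.
\item If $I$ is locally unsolvable, answer ``unsolvable.'' If $a_p$ does not exist, give up. Otherwise, replace $I$ by $I[a_p]$.
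\end{enumerate}

\begin{lemma}\label{l:chain}
$\Chain(I,p)$ stops within $k$ iterations. It answers ``unsolvable'' only if $I$ is unsolvable, and it does so whenever $I$ fits $p$.
\end{lemma}

\begin{proof}
In Step 2, the state is reduced and $I[\bar a_p]$ is unsolvable. So the replacement removes more than $w\ge n/k$ vertices, and if $I[a_p]$ is unsolvable, then so is $I$. If $I$ fits $p$, then all later states do, by Lemmas~\ref{l:forced} and~\ref{l:ap}, and the procedure never gives up.
\end{proof}

Single leaves are more powerful than they appear, since any additional query can pay for one split.

\begin{lemma}\label{l:slack}
Suppose that $J=(S,b)$ fits, at some time, a node $x$ whose subtree has height at most $r$. For any vertices $s_1,\dots,s_r\in V$, the state $J'=\bigl(S,\,b-\sum_{i=1}^r f(s_i,\cdot)\bigr)$ fits some $p\in P(x)$.
\end{lemma}

\begin{proof}
We use induction on $|S|$. Case (F0) is immediate. In case (F1), with arc $a$, the state $J'[a]$ fits some $p\in P(x)\subseteq V_a$ by induction, and $J'[\bar a]$ is locally unsolvable. So $J'$ fits $p$ by (F1).

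In case (F2), we have $r\ge1$. Let $a$ be the orientation of $e(x)$ away from $s_r$. Apply the induction hypothesis to $J[a]$, the child $x_a$, and $s_1,\dots,s_{r-1}$. The resulting state fits some $p\in P(x)$, and it is $\preceq J'$ by \eqref{e:far}.
\end{proof}

\subsection{Summarizing a Run of Forced Queries}
Consider a \emph{run} of states $I_0,\dots,I_r$ starting at time $\theta$, where $I_{j+1}=I_j[c_j]$ for an arc $c_j$ that is forced in $I_j$ and has tail $u_j$. Call step $j$ \emph{late} if $j\ge r-2k$. For a node $x$ of a plan, we obtain $\adv(x)$ by repeating the following as long as $\tau(x)<\theta+r$:
\begin{itemize}
\item If $\tau(x)=\theta+j$ for a late step $j$, replace $x$ by $\nxt(x,\theta+j,u_j)$.
\item Otherwise, replace $x$ by the child $x_a$ for which $V_a$ contains more tails of late steps, breaking ties in favor of the first child.
\end{itemize}
This rule ignores the locations of all earlier queries. The next lemma shows that it can err only in a situation that $\Chain$ detects.

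\begin{lemma}\label{l:run}
If $I_0$ fits $x$ at time $\theta$, then $I_r$ fits $\adv(x)$ at time $\theta+r$, or $I_r$ fits some $p\in P$.
\end{lemma}

\begin{proof}
Assume that $I_r$ fits no $p\in P$. Let $x_0=x$ and $x_{j+1}=\nxt(x_j,\theta+j,u_j)$. By Lemma~\ref{l:forced}(iii), each $I_j$ fits $x_j$ at time $\theta+j$, and no $I_j$ is locally unsolvable. In particular, $\tau(x_j)\ge\theta+j$ for all $j\le r$. The sequence $x_0,\dots,x_r$ therefore descends in the plan, leaves each node $y$ at time $\tau(y)$, and stops at the first node whose time is at least $\theta+r$. It remains to show that it always chooses the same child as $\adv$.

For late steps, this holds by definition. Suppose that a step $j$ that is not late moves to the child for the arc $a$, whereas $\adv$ chooses the other child. There are then $2k$ late steps, all after step $j$, and at least $k$ of their tails lie outside $V_a$. We show that these queries are not needed for following the plan inside $V_a$.

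Let $J_{j+1}=I_j[a]$. For $j<l<r$, let $J_{l+1}=J_l[c_l]$ if $u_l\in V_a$. Otherwise, let $J_{l+1}=J_l$ and say that $u_l$ is \emph{skipped}. Let $J'_l$ be obtained from $J_l$ by subtracting $f(u_i,\cdot)$ from the budgets for all skipped $u_i$ with $i<l$. We claim that for $j<l\le r$,
\[
  \text{$J_l$ fits some node of the plan at some time, \quad and \quad $J_l\preceq J'_l\preceq I_l$.}
\]
For $l=j+1$, the first part holds because $I_j$ fits $x_j$ by (F2). The second holds because $a\preceq c_j$, by Lemma~\ref{l:forced}(ii). If $u_l$ is not skipped, the claim passes from $l$ to $l+1$ by Lemma~\ref{l:forced}(iii). If $u_l$ is skipped, then it is not a vertex of $J_l$, whose vertices all lie in $V_a$. By Lemma~\ref{l:forced}(i), all vertices of $J_l$ survive in $I_{l+1}$, and the claim again passes to $l+1$.

At least $k$ tails are skipped, and plans have height less than $k$. By Lemma~\ref{l:slack}, $J'_r$ fits some $p\in P$. Then so does $I_r$, a contradiction.
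\end{proof}

\subsection{Discarding Plans}
The procedure $\Refute(I,\theta,H)$ receives a state with $|I|>w$, a time, and a set $H$ of plans, each with a \emph{pointer} to one of its nodes. Pointers are local to the call. A plan is \emph{true} for the call if $I$ fits its pointer at time $\theta$. The procedure either answers ``unsolvable'' or returns a subset of $H$.

\begin{enumerate}
\item Run $\Peel(I)$. If it answers ``unsolvable,'' give the same answer. If it answers ``solvable,'' return $H$. Otherwise, it returns a reduced state $I'$ after a run of $r\ge 0$ steps. Let $\theta'=\theta+r$.

\item Run $\Chain(I',p)$ for each $p\in P$. If any of these answers ``unsolvable,'' give the same answer. Otherwise, replace every pointer $x$ by $\adv(x)$.

\item Each plan, with pointer $x$, \emph{proposes} an edge. If $\tau(x)=\theta'$, it proposes $e(x)$. If $\tau(x)>\theta'$, it proposes the edge of $a_p$ in $I'$, if it exists, where $p$ labels the first leaf in the subtree of $x$.

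The \emph{core} is the set of edges of $I'$ with $|I'[a]|>w$ for both orientations $a$. Let $H'$ be the set of plans that propose a core edge, and let $R_0=H\setminus H'$. If $H'=\emptyset$, return $H$.

\item For an arc $c$ of $I'$ with tail $u$, let $H_c$ be the set of plans in $H'$ whose proposal is covered by $c$, with each pointer $x$ replaced by $\nxt(x,\theta',u)$. To \emph{try} $c$ means to call $\Refute(I'[c],\theta'+1,H_c)$. Call $c$ \emph{heavy} if
\[
  \frac{|H_c|}{|I'[c]|}\ \ge\ \frac{|H'|}{|I'|}.
\]
Choose a vertex $z$ of $I'$ such that all arcs of $I'$ entering $z$ are heavy. Let $c_1,\dots,c_m$ be the arcs $c$ leaving $z$ with $H_c\neq\emptyset$, in non-decreasing order of $|I'[c]|$.

\item Try $c_1,c_2,\dots$ until one of them, $c_j$, answers ``unsolvable.'' If none does, return the union of $R_0$ and all returned sets. Otherwise, try $\bar c_j$. If it also answers ``unsolvable,'' give the same answer. If it returns a set $R$, return $R_0\cup R$.
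\end{enumerate}

The vertex $z$ exists. For every edge, $H_c\cup H_{\bar c}=H'$ and $|I'[c]|+|I'[\bar c]|=|I'|$, so one of its orientations is heavy. Orient each edge this way and take a sink. The recursive calls are also legal. Every arc $c$ that is tried has $H_c\ne\emptyset$, and such an arc covers a core edge, so $|I'[c]|>w$.

\begin{lemma}\label{l:refute}
The following hold for a call $\Refute(I,\theta,H)$.
\begin{enumerate}[(i)]
\item If it answers ``unsolvable,'' then $I$ is unsolvable.
\item A returned set contains no true plan.
\item A returned set has at least $|H|\cdot w/|I|$ elements.
\item It makes at most $(|I|/w)^2$ calls to $\Refute$ in total, counting itself.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $|I|$.

(i) Answers in Steps 1 and 2 are correct, by the properties of $\Peel$ and Lemma~\ref{l:chain}. An answer in Step 5 exhibits a critical edge of $I'$, so $I'$ and $I$ are unsolvable.

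(ii) Let $\pi$ be a true plan. Then $I$ is unsolvable, so Step 1 does not return $H$. If Step 3 is reached, then $I'$ fits no $p\in P$, by Lemma~\ref{l:chain}. By Lemma~\ref{l:run}, $I'$ fits the new pointer of $\pi$ at time $\theta'$, and it must do so by (F1) or (F2). The proposal of $\pi$ is thus a witness, by Lemma~\ref{l:ap} in the former case. Witnesses are critical and $I'$ is reduced, so the proposal is a core edge, and $\pi\notin R_0$. By Lemma~\ref{l:step}, $\pi$ is true for every recursive call that receives it, so none of them returns it.

(iii) This is clear if $H$ is returned. Otherwise, it suffices to show that at least $|H'|\cdot w/|I'|$ plans of $H'$ are returned. If no $c_i$ answers ``unsolvable,'' this follows by induction, because the sets $H_{c_i}$ partition $H'$. In the remaining case, $|R|\ge|H_{\bar c_j}|\cdot w/|I'[\bar c_j]|$ by induction, and $\bar c_j$ is heavy.

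(iv) This is clear if Step 5 is not reached. Otherwise, let $\sigma=|I'|/w$ and $\sigma_i=|I'[c_i]|/w$, and let $c_j$ be the last arc leaving $z$ that is tried. We have $\sigma_j>1$. Since $\bar c_j$ is heavy, $H_{\bar c_j}\neq\emptyset$, and so $\sigma-\sigma_j>1$ as well. The number of calls is at most
\[
  1+\sum_{i\le j}\sigma_i^2+(\sigma-\sigma_j)^2
  \ \le\ 1+\sigma\sigma_j+(\sigma-\sigma_j)^2
  \ =\ \sigma^2+1-\sigma_j(\sigma-\sigma_j)\ \le\ \sigma^2. \qedhere
\]
\end{proof}

We can now state the \textbf{decision algorithm}. Start with the set $H$ of all plans. In each round, place all pointers at the roots and call $\Refute(I^*,0,H)$. If it answers ``unsolvable,'' stop with this answer. Otherwise, delete the returned set from $H$. When $H$ is empty, answer ``solvable.''

The first answer is correct by Lemma~\ref{l:refute}(i). If $I^*$ is unsolvable, then the plan from Lemma~\ref{l:exists} is never deleted, so the second answer is correct too. Each round deletes at least a fraction $w/n\ge1/k$ of the remaining plans, and there are $n^{O(k)}$ plans at the start. There are therefore $O(k^2\log n)$ rounds, and by Lemma~\ref{l:refute}(iv),
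\begin{equation}\label{e:calls}
  \text{the total number of calls to $\Refute$ is } O(k^4\log n).
\end{equation}

\subsection{Encoding Sets of Plans}

\begin{lemma}\label{l:cells}
All operations of the decision algorithm on its sets of plans can be carried out in total time $O(n^3)$.
\end{lemma}

\begin{proof}
We maintain a growing set $M$ of \emph{marked vertices} and a growing set $\Theta$ of \emph{marked times}. Two plans lie in the same \emph{cell} if they have the same shape and leaf labels, and corresponding internal nodes $x$ agree on the set $V_{a(x)}\cap M$ and on the outcome ($<$, $=$ or $>$) of comparing $\tau(x)$ with each marked time. We keep the invariant that every set of plans that is stored is a union of cells, with the same pointer throughout each cell. Cells are subdivided whenever marks are added. Each call to $\Refute$ adds $O(k)$ marks, as follows.

In Step 2, we mark $\theta'$ and the tails and times of the late steps. Then $\adv$ acts in the same way on all plans of a cell.

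In Step 3, note that an edge on the path between two core edges is in the core. So the core, if non-empty, is a subtree. It has fewer than $k$ leaves, because the outer sides of its leaf edges are disjoint and have more than $w$ vertices each. We mark these leaves. An edge belongs to the core exactly if it separates two of them, so the cell determines whether $e(x)$ does. A proposal of the form $a_p$ is the same throughout a cell. Thus $H'$ and $R_0$ are unions of cells.

In Step 4, we mark $z$ and the heads of $c_1,\dots,c_m$, where $m<k$. For a core edge $e$, the side away from $z$ contains a marked leaf of the core, and it lies within $V_c$ for the arc $c$ leaving $z$ that covers $e$. So the cell determines which $c_i$ covers the proposal. The arc $\bar c_j$ covers $e$ exactly if $c_j$ does not or if $e$ separates the two marked endpoints of $c_j$. Hence, the sets $H_{c_i}$ and $H_{\bar c_j}$ are unions of cells. The cell also determines the new pointers, since the tails are marked. This maintains the invariant.

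By \eqref{e:calls}, $|M|+|\Theta|=(\log n)^{O(1)}$. A set $V_a\cap M$ can take only $O(|M|+1)$ values. Indeed, the subtree spanned by $M$ consists of $O(|M|)$ paths with no marked or branching interior vertices, the edges of one such path all split $M$ alike, and the other edges of $T$ do not split $M$. Times fall into at most $2|\Theta|+1$ classes. The number of cells is therefore $(\log n)^{O(k)}=n^{o(1)}$.

For fixed shape and leaf labels, a cell is a Cartesian product of classes of arcs and classes of times. Its size, and the number of its plans proposing any given edge, are thus zero or products of class sizes, and have $O(k\log n)$ bits. Adding these counts gives $|H_c|$ for all arcs $c$, which is all that is needed to choose $z$. Each operation takes time $n^{2+o(1)}$ per cell, and there are polylogarithmically many operations.
\end{proof}

\subsection{Putting it Together}

\begin{proof}[Proof of Theorem~\ref{t:budget}]
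We have seen that the decision algorithm is correct. We show by induction that it takes time at most $An^{10}$, for a suitable constant $A$. The constants hidden below do not depend on $A$.

By the induction hypothesis, the recursive calls in a sweep of width $s$ take time at most $Ans^9$. Let $U=An^2w^8\log n$. A forced step that removes $d$ vertices spends $O(And\,w^8\log n)$ on recursive calls. One execution of $\Peel$ or $\Chain$ removes at most $n$ vertices, so its forced steps spend $O(U)$ in total. Each of its at most $k$ iterations (a single one for $\Peel$) makes $O(\log n)$ further sweeps of width at most $2w$. These spend $O(kAnw^9\log n)=O(U)$ in total.

A call to $\Refute$, not counting the arcs it tries, makes $O(k)$ such executions and computes at most $k$ arcs $a_p$. So it spends $O(kU)$. By \eqref{e:calls}, all recursive calls of the decision algorithm together take time
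\[
  O(k^5U\log n)\ =\ O\!\left(An^{10}\cdot\frac{\log^2n}{k^3}\right)\ =\ O\!\left(\frac{An^{10}}{(\log n)^{1/4}}\right).
\]
Choose $n_0$ so that for $n\ge n_0$, this is at most $An^{10}/2$ and $2w<n$.

There are $n(\log n)^{O(1)}$ sweeps, each of which is set up in time $O(n)$. With Lemma~\ref{l:cells}, the work outside the recursive calls is thus $O(n^3)$. Choose $A$ so that this work is at most $An^{10}/2$, and so that the bound holds for all $n<n_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The decision algorithm branches on costs and budgets only when it tests whether a budget is negative. If all initial budgets equal $C$, then each such test asks whether $\lambda\le C$, where $\lambda$ is a sum of at most $n$ entries of $f$.

Following \cite{Meg}, we simulate the algorithm for a symbolic $C$ just below $\OPT$. That is, we answer a test affirmatively exactly if $\lambda<\OPT$, which we find out by running the decision algorithm with constant budget $\lambda$. The simulation ends with ``unsolvable.'' Some test must be answered negatively, since otherwise the same execution would occur for arbitrarily large $C$. Let $\lambda^*\ge\OPT$ be the smallest value in such a test. If $\lambda^*>\OPT$, then the same execution would occur for $C=\OPT$, which is solvable. Hence $\OPT=\lambda^*$, and we have computed it with $O(n^{20})$ operations.

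Finally, starting from the solvable state $(V,\OPT)$, find a vertex satisfying \eqref{e:rec} by testing $I[a]$ for every arc $a$. Query it, and continue in each resulting state. This builds an optimal strategy with $O(n^2)$ further calls to the decision algorithm. All budgets that occur are signed sums of $O(n)$ input costs, so the algorithm is strongly polynomial.
\end{proof}

\section{Conclusion}
We showed that worst-case search on a tree can be optimized exactly in polynomial time under any monotone cost function. The algorithm never tabulates the costs of past queries. It visits only polynomially many states, and compresses the adversary's possible certificates instead.

The most immediate question is whether there is a practical exact algorithm, even on the line. Our recursion begins to pay off only for astronomically large $n$. We also have not determined the approximation ratio of standard Binary Search, which lies between the lower bound of $2$ from \cite{LK} and our upper bound of $8/3$. Finally, the min-max theorem is specific to the worst case, and it does not improve the 2-approximation of \cite{Szy} for the average-case objective.

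\end{document}
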